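\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks

\title{Sharp accuracy of reduced filters for linear and nonlinear multiscale systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a filter built on a model of the slow variables alone can reproduce the optimal filter of a slow--fast system with scale gap $\ep$. For a linear system with one slow and one fast variable, Berry and Harlim found a reduced model with a posterior variance correct to $\cO(\ep^2)$. They conjectured that its mean estimate is within $\cO(\ep^4)$ of the optimal one in mean square. We prove this in every dimension, up to an exponentially decaying initial transient, which we show cannot be removed. We then find the best steady state error among all linear filters with the dimension of the slow variable. Under full observation of that variable it is $\kappa\ep^5+\cO(\ep^6)$, with $\kappa$ explicit. Reduced models of the usual form attain this value exactly when a certain matrix is symmetric, and otherwise stop at order $\ep^4$.

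We also treat fully coupled nonlinear elliptic systems on a torus, without any moment closure. If the diffusion matrix of the slow variable does not depend on the fast variable, an explicit reduced model reproduces the true posterior with mean square error $\cO(\ep^4)$, uniformly in time apart from the initial transient. This order cannot be improved in general. If the matrix does depend on the fast variable, the best order for a regular reduced diffusion is $\ep^2$.

\medskip\noindent\textbf{Keywords:} filtering; multi-scale systems; model error; stochastic parameterization; averaging; Wiener chaos
\end{abstract}

\section{Introduction}

When the fast scales of a system cannot be resolved, observations must be assimilated with a reduced model, and the resulting model error limits the quality of the state estimate. The standard setting for studying this error is
\begin{align}\label{full}
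dx&=f_1(x,y)\,dt+\sigma_x(x,y)\,dW_x,\nonumber\\
dy&=\frac1\ep f_2(x,y)\,dt+\frac1{\sqrt\ep}\sigma_y(x,y)\,dW_y,\\
dz&=h(x)\,dt+dV.\nonumber
\end{align}
Here $x,y,z$ have dimensions $n,m,d$, and $W_x,W_y,V$ are independent standard Wiener processes, independent of the initial state. An observation noise covariance $R>0$ is absorbed by multiplying $z$ and $h$ by $R^{-1/2}$. A reduced filter is obtained by feeding the observations of \eqref{full} into the optimal filter of
\begin{equation}\label{red}
dX=F(X)\,dt+\sigma_X(X)\,dW_X,\qquad dz=h(X)\,dt+dV,
\end{equation}
where $F$ and $\sigma_X$ may depend on $\ep$ and $W_X$ is independent of $V$.

For the linear problem with $n=m=1$, the averaged model gives a mean estimate whose mean square distance from the optimal one is $\cO(\ep^2)$; see \cite{fz}, as quoted in \cite{bh}. Building on \cite{gh}, Berry and Harlim \cite[Theorem 2.2]{bh} identified order-$\ep$ corrections to the damping and the noise. With these corrections the steady state variance estimate agrees to $\cO(\ep^2)$ with both the optimal variance and the actual error variance. On numerical evidence they conjectured that the mean square distance improves to $\cO(\ep^4)$. Zhang, Harlim and Li \cite{zhl} later recovered the same parameters by fitting the slow exponential in the autocovariance, and also considered this fit without truncation in $\ep$. Their analysis concerns two-point statistics and does not estimate the filter. In control theory, the Kalman--Bucy filter of a singularly perturbed system has been split into slow and fast filters, asymptotically in \cite{haddad} and exactly in \cite{gl}. Error bounds of a different kind for two-scale reduced Kalman filters are given in \cite{mt}. We have not found a proof of the conjecture, or the optimal error of a reduced filter, in this literature.

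For nonlinear systems, Imkeller, Namachchivaya, Perkowski and Yeong \cite{inpy} proved that the averaged filter has mean square error $\cO(\ep)$ on finite time intervals. They allow a noncompact state space and observations of the fast variable. Extensions to correlated noise \cite{bnp} and to block observations \cite{zz} also concern the averaged filter on finite intervals. The nonlinear result of \cite{bh} compares two Gaussian closures for one test model, with mean square error $\cO(\ep^2)$. Higher order corrections to averaging are well developed for the unconditioned dynamics \cite{vk,ky,wg}, but we know of no corresponding estimate for the true nonlinear filter.

These results leave three questions.
\begin{enumerate}
\item Is the conjecture of \cite{bh} true, and does it persist with many variables and partial observations?
\item What is the smallest error that a reduced filter can have? Is it reached by a model with the correct equilibrium statistics?
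\item Which nonlinear systems have a reduced model of the same accuracy, when the comparison is with the true posterior?
\end{enumerate}
Throughout we assume the following.
\begin{description}
\item[I)] The observations depend on the slow variable only.
\item[II)] The coefficients of \eqref{full} are known and $\ep$ is sufficiently small.
\end{description}
Stability of the filters will be proved and is not an assumption. The letters $C,c$ denote positive constants, independent of $\ep$ and of time, which may change from line to line. Matrices carry the Frobenius norm, and $\cZ_t$ is the $\sigma$-field of the observations up to time $t$.

Section~\ref{lin} answers questions 1 and 2 for linear systems. Section~\ref{nonlin} answers question 3 for elliptic systems on a torus. Section~\ref{disc} is a short discussion, and the proofs of the theorems are in Appendices \ref{appA}--\ref{appD}.

\section{Linear Theory}\label{lin}

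In this section $f_1=A_{11}x+A_{12}y$, $f_2=A_{21}x+A_{22}y$ and $h=Hx$, and $\sigma_x,\sigma_y$ are constant. We put $Q_x=\sigma_x\sigma_x^\top$, $Q_y=\sigma_y\sigma_y^\top$ and
\[
L_0=A_{22}^{-1}A_{21},\qquad M_0=A_{12}A_{22}^{-1},\qquad \tilde A=A_{11}-A_{12}L_0,\qquad \hat A=M_0L_0 .
\]
We assume that $Q_x>0$ and that $A_{22}$ and $\tilde A$ are Hurwitz, that is, their eigenvalues have negative real parts. The initial state is Gaussian, with mean and covariance bounded uniformly in $\ep$. The setting of \cite{bh} is $n=m=d=1$ with $H=R^{-1/2}$.

Let $\hat x(t)$ and $\hat S(t)$ be the conditional mean and covariance of $x(t)$ given $\cZ_t$. The reduced model
\begin{equation}\label{ou}
dX=aX\,dt+\sigma_X\,dW_X,\qquad Q=\sigma_X\sigma_X^\top,
\end{equation}
has the Kalman--Bucy filter
\begin{equation}\label{kb}
d\tilde x=a\tilde x\,dt+\tilde SH^\top(dz-H\tilde x\,dt),\qquad
\frac{d\tilde S}{dt}=a\tilde S+\tilde Sa^\top+Q-\tilde SH^\top H\tilde S .
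\end{equation}

\subsection{Pathwise accuracy of the reduced filter}

The matrix form of the parameters of \cite{bh} is
\begin{equation}\label{par}
a=(I-\ep\hat A)\tilde A+\cO(\ep^2),\qquad
Q=Q_x+\ep\big(M_0Q_yM_0^\top-\hat AQ_x-Q_x\hat A^\top\big)+\cO(\ep^2).
\end{equation}
A reduced filter knows nothing about the initial fast variable, so its accuracy must depend on how far that variable is from equilibrium given $x(0)$. We measure this by
\[
\delta=|\E\eta_0|+|\Cov(\eta_0,x(0))|,\qquad \eta_0=y(0)+L_0x(0).
\]
The following result is proved in Appendix~\ref{appA}.

\begin{theorem}\label{t1}
Let $H$ be any $d\times n$ matrix, let \eqref{par} hold, and start \eqref{kb} from the mean and covariance of $x(0)$. With $e=x-\tilde x$, for all $t\ge0$,
\[
\big(\E|\hat x(t)-\tilde x(t)|^2\big)^{1/2}+|\hat S(t)-\tilde S(t)|+\big|\E[e(t)e(t)^\top]-\tilde S(t)\big|
\le C\big(\ep^2+\ep\delta e^{-ct}\big).
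\]
If the system starts in equilibrium, then $\delta=\cO(\ep)$. The term in $\delta$ cannot be dropped: for a fixed initial law with $\E x(0)=0$ and $M_0\E y(0)\ne0$, we have $\liminf_{\ep\to0}\ep^{-2}\E|\hat x(t)-\tilde x(t)|^2>0$ for every $t>0$.
\end{theorem}

Thus the conjectured bound $C\ep^4$ holds for all $t$ when $\delta=\cO(\ep)$. For arbitrary initial data it holds once $t\ge c^{-1}\log(1/\ep)$, and in particular in the steady state. It is false for all times if one only matches the initial statistics of the slow variable.

\subsection{The best reduced filter}

We now work in the steady state and observe all slow variables, so that $H$ is square and invertible. By an \emph{$n$-dimensional filter} we mean an estimate
\begin{equation}\label{lti}
\tilde x(t)=\int_{-\infty}^tk(t-s)\,dz(s),\qquad k(\tau)=\gamma e^{\alpha\tau}K,
\end{equation}
where $\gamma,\alpha,K$ are $n\times n$ matrices, $\alpha$ is Hurwitz, and the dependence on $\ep$ is arbitrary. This includes the steady state of \eqref{kb} for every stable model \eqref{ou}. Its error is $\cE=\E|\hat x-\tilde x|^2$. We write $P$ and $\tilde P$ for the equilibrium covariances of $x$ and $X$.

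The autocovariance of $x$ is a slow exponential plus a thin layer of the form $\ep^2G(\tau/\ep)$ at small lags $\tau$. Here
\[
G(\tau)=-A_{12}A_{22}^{-2}e^{A_{22}\tau}\big(\Sigma A_{12}^\top+L_0Q_x\big),\qquad A_{22}\Sigma+\Sigma A_{22}^\top+Q_y=0 .
\]
This layer decides the optimal error. Set
\[
\kappa=\int_0^\infty|G(\tau)H^\top|^2\,d\tau .
\]

\begin{theorem}\label{t2}
\begin{enumerate}
\item[(i)] The infimum of $\cE$ over all $n$-dimensional filters is $\kappa\ep^5+\cO(\ep^6)$. To this accuracy it is attained by the Kalman--Bucy filter of a model \eqref{ou} whose noise is allowed an $\cO(\ep^2)$ correlation with $V$. That model has $\tilde P=P$ and $\tilde S=\hat S+\cO(\ep^3)$.
\item[(ii)] Over stable models \eqref{ou} with $W_X$ independent of $V$, the infimum is $\kappa\ep^5+\cO(\ep^6)$ if $G(0)$ is symmetric. Otherwise it lies between $c\ep^4$ and $C\ep^4$.
\item[(iii)] If models as in (ii) have $\cE=o(\ep^4)$ along a sequence $\ep\to0$, then along that sequence
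\[
\tilde S=\hat S-\ep^2G(0)+o(\ep^2),\qquad \tilde P=P-\ep^2G(0)+o(\ep^2).
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appB}. With one slow variable $G(0)$ is a scalar, so the conjectured order can always be improved. In the notation of \cite{bh}, where also $m=1$,
\[
G(0)=\frac{a_{12}(a_{12}\sigma_y^2-2a_{21}\sigma_x^2)}{2a_{22}^3},\qquad
\kappa=\frac{a_{12}^2(a_{12}\sigma_y^2-2a_{21}\sigma_x^2)^2}{8|a_{22}|^7R}.
\]
In this case the model constructed for (ii) is the untruncated fit of \cite{zhl}. With two slow variables the second alternative in (ii) already occurs. For example, take $A_{11}=-2I$, $A_{12}=(1,0)^\top$, $A_{21}=(0,1)$, $A_{22}=-1$ and $Q_x=I$. The off-diagonal entries of $G(0)$ are then $1$ and $0$.

Part (iii) shows where the agreement found in \cite{bh} between good filtering and good equilibrium statistics ends. It applies in particular to the Mean Stochastic Model (MSM) \cite{mgy,bh}, which matches the equilibrium covariance and the integrated autocovariance exactly.

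\begin{corollary}
The MSM filter has $\cE\le C\ep^4$. If $G(0)\neq0$, it also has $\cE\ge c\ep^4$.
\end{corollary}
\begin{proof}
Let $\Gamma(\tau)=\E[x(\tau)x(0)^\top]$. The MSM parameters are $a=-P(\int_0^\infty\Gamma\,d\tau)^{-1}$ and $Q=-aP-Pa^\top$. By \eqref{split} below, they differ by $\cO(\ep^2)$ from the parameters $A_s,Q^*$ of Appendix~\ref{appB}, and so satisfy \eqref{par}. Theorem~\ref{t1} with $t\to\infty$ gives the upper bound. Since $\tilde P=P$, Theorem~\ref{t2}(iii) gives the lower bound.
\end{proof}

\section{Extension of the Linear Theory to Nonlinear Systems}\label{nonlin}

We return to \eqref{full}, with $x\in\mathbb T^n$ and $y\in\mathbb T^m$. All coefficients and $h$ are smooth, and the matrices $q=\sigma_x\sigma_x^\top$ and $\sigma_y\sigma_y^\top$ are positive definite. Let $\pi_t$ be the conditional law of $(x(t),y(t))$ given $\cZ_t$, for an initial law $\nu$. Let $\tilde\pi_t$ be the exact nonlinear filter of \eqref{red}, started from the $x$-marginal of $\nu$ and driven by the true observations.

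The generator of the signal is $\cL_\ep=\ep^{-1}\cL_0+\cL_1$, where
\[
\cL_0=f_2\cdot\nabla_y+\tfrac12\sigma_y\sigma_y^\top:\nabla_y^2,\qquad \cL_1=f_1\cdot\nabla_x+\tfrac12q:\nabla_x^2 .
\]
Let $\mu_x$ be the invariant law of $\cL_0$ with $x$ frozen, and define
\[
\Pi g(x)=\int g(x,y)\,\mu_x(dy),\qquad \cS=\int_0^\infty e^{\tau\cL_0}(I-\Pi)\,d\tau .
\]
Then $\Pi\cS=0$ and $\cL_0\cS=\Pi-I$. On functions of $x$ we will use the operators
\[
\bar\cL=\Pi\cL_1,\qquad \cL^{(1)}=\Pi\cL_1\cS\cL_1,\qquad \cG=\Pi\cL_1\cS^2\cL_1 .
\]
The first generates the \emph{averaged model}. The second is the classical next term in the elimination of fast variables \cite{vk,ky}.

\subsection{A reduced model for the true posterior}

In general $\cL^{(1)}$ has order four. Suppose, however, that $q=q(x)$, and put $\Phi=\cS f_1$. Then $\cS\cL_1\phi=\Phi\cdot\nabla\phi$, and the third derivatives in $\cL^{(1)}\phi$ disappear because $\Pi\Phi=0$. Hence $\bar\cL+\ep\cL^{(1)}$ is the generator of \eqref{red} with
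\begin{equation}\label{corr}
F=\Pi f_1+\ep\,\Pi\cL_1\Phi,\qquad \sigma_X\sigma_X^\top=q+\ep(\Xi+\Xi^\top),\qquad \Xi=\Pi\big(\Phi f_1^\top+(\nabla_x\Phi)\,q\big),
\end{equation}
where $(\nabla_x\Phi)_{ij}=\partial_{x_j}\Phi_i$. We call this the \emph{corrected model}. For linear coefficients $\Phi=-M_0(y+L_0x)$, and \eqref{corr} reduces to \eqref{par}.

For a signed measure $\zeta$, let $\|\zeta\|_{-j}=\sup\{|\zeta(g)|:\|g\|_{C^j}\le1\}$. The role of $\delta$ is now played by
\[
\delta(\nu)=\sup\{|\nu(g-\Pi g)|:\|g\|_{C^{r_1}}\le1\},
\]
with an integer $r_1$ fixed in Appendix~\ref{appC}. This quantity vanishes when the conditional law of $y(0)$ given $x(0)=x$ is $\mu_x$. It is $\cO(\ep)$ when $\nu$ is the equilibrium law.

\begin{theorem}\label{t3}
There is an integer $r$ such that, for each $p\ge1$, the following bounds hold for all initial laws $\nu$, all smooth $\phi(x)$ and all $t\ge0$. The constants do not depend on $\nu$ or $\phi$.
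\begin{enumerate}
\item[(i)] The filter of the averaged model satisfies
\[
\|\pi_t(\phi)-\tilde\pi_t(\phi)\|_{L^p}\le C\ep\,\|\phi\|_{C^r}.
\]
\item[(ii)] If $q$ does not depend on $y$, the filter of the corrected model satisfies
\[
\|\pi_t(\phi)-\tilde\pi_t(\phi)\|_{L^p}\le C\big(\ep^2+\ep\,\delta(\nu)e^{-ct}\big)\|\phi\|_{C^r}.
\]
\end{enumerate}
\end{theorem}

For $p=2$, part (ii) is the conjectured bound $\cO(\ep^4)$, now for every smooth statistic of a nonlinear posterior. The model \eqref{corr} does not depend on $h$. Taking $h=0$, we see that the same model predicts smooth statistics with the same accuracy, and letting $t\to\infty$, that its equilibrium statistics are correct to $\cO(\ep^2)$. The proof, in Appendix~\ref{appC}, compares the Wiener chaos coefficients of the two filters.

\subsection{Limits on the accuracy of any reduced model}

Call a family of models \eqref{red} \emph{regular} if $F$ and $\sigma_X\sigma_X^\top$ are smooth and bounded in $C^2$ uniformly in $\ep$, and $\sigma_X\sigma_X^\top>0$. The bound prevents the reduced model from hiding a fast scale in its coefficients. Define
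\[
\cE(\phi)=\sup_{\nu:\,\delta(\nu)=0}\ \sup_{t\ge0}\ \E|\pi_t(\phi)-\tilde\pi_t(\phi)|^2 .
\]

\begin{theorem}\label{t4}
Consider any regular family and any sequence $\ep\to0$.
\begin{enumerate}
\item[(i)] If $\cE(\phi)=o(\ep^2)$ for every smooth $\phi$, then $q$ does not depend on $y$.
\item[(ii)] If $\cE(\phi)=o(\ep^4)$ for every smooth $\phi$, then $\cG=0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{appD}. Together with Theorem~\ref{t3}, this shows that the best order is exactly $\ep^2$ when $q$ depends on $y$. It is exactly $\ep^4$ when $q=q(x)$ and $\cG\neq0$.

For $q=q(x)$, the second order part of $\cG$ is $\Pi\big((\cS\Phi)f_1^\top+(\nabla_x\cS\Phi)q\big):\nabla^2$. For linear coefficients this is $-G(0):\nabla^2$, the obstruction already seen in Theorem~\ref{t2}(iii). If the fast dynamics is reversible and independent of $x$, it equals $\Pi(\Phi\Phi^\top):\nabla^2$. In that case $\cG\ne0$ whenever $f_1$ depends on $y$.

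\section{Summary and discussion}\label{disc}

For linear systems, the parameters of Berry and Harlim give the accuracy they conjectured, in any dimension, once the initial transient has passed. Their rate is not the limit of model reduction. The limit is $\kappa\ep^5$, and it comes from a thin layer in the autocovariance that an $n$-dimensional filter cannot follow. When $G(0)\ne0$, no model of the form \eqref{ou} with independent noises reaches this limit while keeping the equilibrium covariance correct to $o(\ep^2)$. A small correlation between the model noise and the observation noise achieves both.

For nonlinear systems on a torus, a regular reduced diffusion improves on averaging in order only if the slow diffusion matrix is independent of the fast variable. When it is, one explicit model serves for filtering, prediction and equilibrium statistics.

The results have some limitations. The nonlinear theorems use compactness, so they do not cover the unbounded test model of \cite{bh}. The lower bounds in Theorem~\ref{t4} are for the worst case over times and initial laws, whereas those in Theorem~\ref{t2} hold in the steady state. We have not treated observations of the fast variables, or scale gaps of order one.

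\appendix

\section{Pathwise error of the linear reduced filter}\label{appA}

In this appendix we prove Theorem~\ref{t1}. The idea is to bound the error of the filter by the error in the autocovariance of the model.

We first decouple the dynamics with Chang's transformation \cite{chang}. By the implicit function theorem there are matrices $L=L_0+\cO(\ep)$ and $M=M_0+\cO(\ep)$, smooth in $\ep$, such that
\[
A_{22}L=A_{21}+\ep LA_s,\qquad MA_f=A_{12}+\ep A_sM,
\]
where $A_s=A_{11}-A_{12}L$ and $A_f=A_{22}+\ep LA_{12}$. Put $\eta=y+Lx$ and $\xi=x-\ep M\eta$. Substitution gives
\begin{align}\label{dec}
d\xi&=A_s\xi\,dt+(I-\ep ML)\sigma_x\,dW_x-\sqrt\ep\,M\sigma_y\,dW_y,\nonumber\\
d\eta&=\ep^{-1}A_f\eta\,dt+L\sigma_x\,dW_x+\ep^{-1/2}\sigma_y\,dW_y .
\end{align}
Since $L=L_0+\ep A_{22}^{-1}L_0\tilde A+\cO(\ep^2)$, the drift $A_s$ and the noise covariance $Q_s$ of $\xi$ satisfy \eqref{par}. Moreover $|e^{A_st}|\le Ce^{-ct}$ and $|e^{A_ft/\ep}|\le Ce^{-ct/\ep}$.

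\begin{lemma}\label{lcov}
Let $X(0)$ have the law of $x(0)$, and put $D(t,s)=\Cov(x(t),x(s))-\Cov(X(t),X(s))$. Then
\[
|D(t,s)|\le C\big(\ep^2e^{-c|t-s|}+\ep\delta e^{-c(t+s)}\big),\qquad |\E x(t)-\E X(t)|\le C(\ep^2+\ep\delta)e^{-ct}.
\]
\end{lemma}
\begin{proof}
The cross covariance rate of the two noises in \eqref{dec} is $N=LQ_x(I-\ep ML)^\top-Q_yM^\top=\cO(1)$. Therefore
\[
\Cov(\eta(t),\xi(s))=e^{A_ft/\ep}\Cov(\eta(0),\xi(0))e^{A_s^\top s}+\int_0^{\min(t,s)}e^{A_f(t-u)/\ep}Ne^{A_s^\top(s-u)}\,du .
\]
This is bounded by $C(\delta+\ep)e^{-c(t+s)}+C\ep e^{-c|t-s|}$. Similarly $|\Cov(\eta(t),\eta(s))|\le Ce^{-c|t-s|}$ and $|\E\eta(t)|\le C(\delta+\ep)e^{-ct}$. As $x=\xi+\ep M\eta$, the asserted bounds hold with $\xi$ in place of $X$.

Now $\xi$ and $X$ are stable Ornstein--Uhlenbeck processes. Their parameters differ by $\cO(\ep^2)$, and their initial means and covariances by $\cO(\ep^2+\ep\delta)$. We have $|e^{at}-e^{A_st}|\le C\ep^2e^{-ct}$. The explicit formulas for their means and covariances thus give the same bounds for the difference between $\xi$ and $X$.
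\end{proof}

\begin{lemma}\label{lstab}
The fundamental matrix $\Psi(t,s)$ of $a-\tilde S(t)H^\top H$ satisfies $|\Psi(t,s)|\le Ce^{-c(t-s)}$ for $t\ge s\ge0$.
\end{lemma}
\begin{proof}
We have $0\le\tilde S(t)\le\Cov X(t)\le CI$. Variation of constants in the Riccati equation gives $\tilde S(t)\ge\int_0^t\Psi(t,u)Q\Psi(t,u)^\top du$. Since $Q\ge cI$, it follows that $\int_0^t|\Psi(t,u)|^2du\le C$.

The coefficients are bounded, so $|\Psi(u,s)|\le C$ and $|\Psi(t,s)|\le C|\Psi(t,u)|$ for $s\le u\le\min(s+1,t)$. Integrating in $u$ shows that $\Psi$ is bounded. Then
\[
(t-s)|\Psi(t,s)|^2\le\int_s^t|\Psi(t,u)|^2|\Psi(u,s)|^2du\le C .
\]
Hence $|\Psi(s+T,s)|\le\frac12$ for a fixed $T$ and all $s$, and the claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix $t$ and write $\theta=\ep^2+\ep\delta e^{-ct}$. The reduced estimate is
\[
\tilde x(t)=\Psi(t,0)\E x(0)+\int_0^tk(s)\,dz(s),\qquad k(s)=\Psi(t,s)\tilde S(s)H^\top ,
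\]
and $|k(s)|\le Ce^{-c(t-s)}$ by Lemma~\ref{lstab}. Define $\mathcal Af=f(t)-\int_0^tk(u)Hf(u)\,du$, so that
\[
e(t)=\mathcal Ax-\int_0^tk\,dV-\Psi(t,0)\E x(0).
\]
If $x$ is replaced by $X$, this error has mean zero and covariance $\tilde S(t)$, and it is uncorrelated with the observations. We subtract these three identities from their counterparts for $x$. The contributions of $V$ cancel, and we obtain
\[
\E e(t)=\mathcal A(\E x-\E X),\qquad
\Cov\Big(e(t),\int_0^tg\,dz\Big)=\int_0^t\rho(s)g(s)^\top ds,\qquad \rho(s)=\mathcal A\big(D(\cdot,s)\big)H^\top,
\]
for every deterministic $g\in L^2(0,t)$. In addition, $\Cov e(t)-\tilde S(t)$ is obtained by applying $\mathcal A$ to both arguments of $D$. Lemma~\ref{lcov} now gives
\[
|\E e(t)|+|\Cov e(t)-\tilde S(t)|\le C\theta,\qquad |\rho(s)|\le C\big(\ep^2e^{-c(t-s)}+\ep\delta e^{-c(t+s)}\big).
\]
In particular $\|\rho\|_{L^2(0,t)}\le C\theta$.

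All variables are jointly Gaussian, so for some deterministic $g$,
\[
\hat x(t)-\tilde x(t)=\E[e(t)\mid\cZ_t]=\E e(t)+\int_0^tg\,d(z-\E z).
\]
Let $v$ be the mean square of the last integral. Since $V$ is independent of $x$, we have $v\ge\|g\|_{L^2}^2$. Since the integral is an orthogonal projection of $e(t)$, we have $v=\int_0^t\operatorname{tr}(\rho g^\top)\,ds\le\|\rho\|_{L^2}\|g\|_{L^2}$. Hence $v\le\|\rho\|_{L^2}^2$, and $\E|\hat x-\tilde x|^2\le C\theta^2$. The covariance bounds follow from
\[
\E[ee^\top]=\Cov e+\E e\,\E e^\top=\hat S+\E[(\hat x-\tilde x)(\hat x-\tilde x)^\top].
\]
At equilibrium $\delta=\cO(\ep)$, by \eqref{petax} below.

Finally, suppose that $\E x(0)=0$ and $w=M_0\E y(0)\neq0$. By \eqref{dec},
\[
\E x(u)=-\ep e^{au}w+\cO(\ep^2+\ep e^{-cu/\ep}).
\]
Variation of constants gives $\mathcal A(e^{a\,\cdot}w)=\Psi(t,0)w$. So for fixed $t>0$,
\[
\E[\hat x(t)-\tilde x(t)]=\E e(t)=-\ep\Psi(t,0)w+\cO(\ep^2).
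\]
Since $|\Psi(t,0)w|\ge e^{-Ct}|w|$, the last assertion follows.
\end{proof}

\section{Expansion of the optimal filter kernel}\label{appB}

Here we prove Theorem~\ref{t2}. We expand the kernel of the optimal filter and then compare it with an arbitrary kernel of the form \eqref{lti}.

At equilibrium, $P_{\eta\eta}=\E[\eta\eta^\top]=\Sigma+\cO(\ep)$ by \eqref{dec}. Since $dx=(A_sx+A_{12}\eta)\,dt+\sigma_x\,dW_x$, the matrix $P_{\eta x}=\E[\eta x^\top]$ solves
\[
\ep^{-1}A_fP_{\eta x}+P_{\eta x}A_s^\top+P_{\eta\eta}A_{12}^\top+LQ_x=0 .
\]
Therefore
\begin{equation}\label{petax}
P_{\eta x}=-\ep A_{22}^{-1}(\Sigma A_{12}^\top+L_0Q_x)+\cO(\ep^2).
\end{equation}
For $\tau\ge0$ the autocovariance $\Gamma(\tau)=\E[x(\tau)x(0)^\top]$ splits as
\begin{align}\label{split}
\Gamma(\tau)&=e^{A_s\tau}\big(P-B(0)\big)+B(\tau),\nonumber\\
B(\tau)&=\ep Me^{A_f\tau/\ep}P_{\eta x}=\ep^2G(\tau/\ep)+\cO(\ep^3e^{-c\tau/\ep}).
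\end{align}
For $\tau>0$ we set $B(-\tau)=B(\tau)^\top$. Note that $\|B\|_{L^1(\mathbb R)}=\cO(\ep^3)$.

Consider the model \eqref{ou} with
\[
a=A_s,\qquad Q=Q^*=-A_sP-PA_s^\top,\qquad d\langle\sigma_XW_X,V\rangle=J\,dt,\qquad J=-B(0)H^\top .
\]
By \eqref{petax}, $P=\E[\xi\xi^\top]+\cO(\ep^2)$, so $Q^*=Q_s+\cO(\ep^2)$. Thus $Q^*-JJ^\top>0$ and the model exists. Its equilibrium covariance is $P$. For $\tau>0$, the covariance of $X(\tau)$ with $dz(0)$ has density
\[
e^{A_s\tau}(PH^\top+J)=(\Gamma-B)(\tau)H^\top .
\]
Its steady state filter has kernel $k^*(\tau)=e^{\alpha^*\tau}K^*$, where $K^*=S^*H^\top+J$ and $\alpha^*=A_s-K^*H$. Here $S^*$ is the stabilizing solution of
\begin{equation}\label{are}
A_sS^*+S^*A_s^\top+Q^*-K^*K^{*\top}=0 .
\end{equation}
As $\ep\to0$, the pair $(\alpha^*,K^*)$ tends to the pair $(\alpha_0,K_0)$ of the averaged filter. The matrix $\alpha_0$ is Hurwitz, and $K_0$ is invertible because $Q_x>0$ and $H$ is invertible.

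Write $\|\cdot\|_p$ for the norm of $L^p(0,\infty)$, and define
\[
(Tk)(\tau)=k(\tau)+\int_0^\infty k(u)H\Gamma(\tau-u)H^\top du .
\]
The mean square of the estimate with kernel $k$ is $\langle k,Tk\rangle$. Hence $T$ is self-adjoint on $L^2$, with $I\le T\le CI$, and it is also uniformly bounded on $L^\infty$. The optimal kernel $\hat k$ solves the Wiener--Hopf equation $T\hat k=\Gamma H^\top$, and
\[
\cE=\langle k-\hat k,T(k-\hat k)\rangle .
\]

\begin{lemma}\label{lker}
Let $b(\tau)=\ep^2G(\tau/\ep)H^\top$. Then $\hat k=k^*+b+\varrho$, where $\|\varrho\|_2+\|T\varrho\|_\infty=\cO(\ep^3)$. Moreover,
\begin{equation}\label{gain}
S^*=\hat S+\cO(\ep^3),\qquad K^*(H^\top)^{-1}=\hat S-\ep^2G(0)+\cO(\ep^3).
\end{equation}
\end{lemma}
\begin{proof}
The kernel $k^*$ solves the Wiener--Hopf equation with $\Gamma-B$ in place of $\Gamma$. Subtracting the two equations gives
\[
T\varrho=(BH^\top-b)-\int_0^\infty k^*(u)HB(\cdot-u)H^\top du-(T-I)b .
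\]
Each of the three terms is $\cO(\ep^3)$ in both $L^2$ and $L^\infty$. For the first this follows from \eqref{split}. For the other two it follows from Young's inequality, since $B$ and $b$ are $\cO(\ep^3)$ in $L^1$. As $T\ge I$, we obtain $\|\varrho\|_2=\cO(\ep^3)$.

Next,
\[
\hat S=P-\int_0^\infty\hat kH\Gamma^\top d\tau,\qquad S^*=P-\int_0^\infty k^*H(\Gamma-B)^\top d\tau .
\]
The difference is at most $C(\|b\|_1+\|\varrho\|_2+\|B\|_1)=\cO(\ep^3)$. The second formula in \eqref{gain} follows from $K^*(H^\top)^{-1}=S^*-B(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $k_0(\tau)=e^{\alpha_0\tau}K_0$. Both $k^*$ and $\hat k$ tend to $k_0$ in $L^2$. A kernel outside a fixed $L^2$ neighborhood of $k_0$ therefore has $\cE\ge c$, and we may restrict attention to a small neighborhood.

For a kernel \eqref{lti} and $j=1,2$, put
\[
\ell_j=\int_0^\infty e^{-j\tau}k(\tau)\,d\tau=\gamma(jI-\alpha)^{-1}K .
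\]
These are bounded linear functions of $k\in L^2$, and they are invertible matrices near $k_0$. Hence $\gamma$ is invertible, and after a change of basis $\gamma=I$. Then
\[
K=(\ell_2^{-1}-\ell_1^{-1})^{-1},\qquad \alpha=I-K\ell_1^{-1}.
\]
So $(\alpha,K)$ is close to $(\alpha_0,K_0)$ and is a Lipschitz function of $k$. With $w=k-k^*$ and $\Delta=|\alpha-\alpha^*|+|K-K^*|$, we conclude that
\[
c\Delta\le\|w\|_2\le C\Delta,\qquad \|w\|_\infty\le C\Delta .
\]

Now expand $\cE=\langle w-b-\varrho,T(w-b-\varrho)\rangle$. We have $\langle b,Tb\rangle=\|b\|_2^2+\cO(\|b\|_1^2)=\kappa\ep^5+\cO(\ep^6)$. By Lemma~\ref{lker},
\[
|\langle b,T\varrho\rangle|+\langle\varrho,T\varrho\rangle\le C\ep^6,\qquad |\langle b,Tw\rangle|+|\langle\varrho,Tw\rangle|\le C\ep^3\Delta .
\]
Here the terms containing $b$ are estimated by pairing $L^1$ with $L^\infty$. It follows that
\begin{equation}\label{key}
c\Delta^2-C\ep^6\le\cE-\kappa\ep^5\le C(\Delta^2+\ep^6).
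\end{equation}
Together with \eqref{gain}, this proves (i).

For a model with independent noises, $K(H^\top)^{-1}=\tilde S$ is symmetric. By \eqref{gain}, this forces
\[
\Delta\ge c\ep^2|G(0)-G(0)^\top|-C\ep^3 .
\]
Conversely, let $\tilde S$ be the symmetric part of $K^*(H^\top)^{-1}$, and take
\[
a=A_s,\qquad Q=\tilde SH^\top H\tilde S-A_s\tilde S-\tilde SA_s^\top .
\]
By \eqref{are}, $Q=Q^*+\cO(\ep^2)>0$. This model has steady state filter covariance $\tilde S$, and it has $\Delta\le C\ep^2|G(0)-G(0)^\top|+C\ep^3$. Now (ii) follows from \eqref{key}.

If $\cE=o(\ep^4)$, then $\Delta=o(\ep^2)$ by \eqref{key}. This gives the formula for $\tilde S$ in (iii), by \eqref{gain}. It also gives $a=\alpha+KH=A_s+o(\ep^2)$. The matrix $Y=\tilde P-\tilde S$ solves $aY+Ya^\top+KK^\top=0$, and $P-S^*$ solves the same equation with $(A_s,K^*)$ in place of $(a,K)$. Hence $\tilde P-\tilde S=P-S^*+o(\ep^2)$, which gives the formula for $\tilde P$.
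\end{proof}

\section{Uniform accuracy of the nonlinear reduced filter}\label{appC}

The proof of Theorem~\ref{t3} has three steps. We compare multi-time moments of the two signals, using perturbed test functions \cite{psv}. We transfer this comparison to the filters on a bounded interval, using the chaos expansion of the unnormalized filter \cite{lmr}. We then sum the local errors against the forgetting of the reduced filter, a strategy that goes back to \cite{az,dg}.

Let $\tilde\cL$ be the generator of the averaged or the corrected model, and let $\tilde P_\tau$ be its semigroup. We use three standard facts.
\begin{enumerate}
\item[(S1)] The law $\mu_x$ has a positive density that is smooth in $(x,y)$. For each $j$ there is $j'$ such that
\[
\|e^{\tau\cL_0}(I-\Pi)g\|_{C^j}\le Ce^{-c\tau}\|g\|_{C^{j'}}.
\]
On the torus this follows from Doeblin's condition, parabolic regularity in $y$, and Duhamel's formula for the $x$-derivatives; compare \cite{pv}.
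\item[(S2)] For $\tau\le2$ and each $j$, the operator $\tilde P_\tau$ is bounded on $C^j$ and on the Sobolev spaces $H^{\pm j}$, and $\|\tilde P_\tau\|_{H^{-j}\to H^j}\le C\tau^{-j}$. Its transition density is at least $c$ for $\tau\in[1,2]$. These bounds are uniform in $\ep$, because $\tilde\cL$ is uniformly elliptic with uniformly smooth coefficients.
\item[(S3)] On the $k$th Wiener chaos, with values in a Hilbert space, $\|\cdot\|_{L^p}\le(p-1)^{k/2}\|\cdot\|_{L^2}$ for $p\ge2$ (hypercontractivity, see \cite{janson}).
\end{enumerate}
Let $r_0$ be the index $j'$ in (S1) for $j=2$, and put $r_1=r_0+n+m+1$. Define
\[
\theta(\nu)=\ep\quad\text{for the averaged model},\qquad \theta(\nu)=\ep\big(\ep+\delta(\nu)\big)\quad\text{for the corrected model}.
\]

\begin{lemma}\label{lmom}
There is an integer $r$ with the following property. Let $0\le s_1\le\dots\le s_k\le t$, let $h_1,\dots,h_k$ be any components of $h$, and put $\mathcal H_s=\prod_{s_j\le s}h_j(x(s_j))$. If $\Pi g=0$, then
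\begin{align}
|\E[\mathcal H_t\,g(x(t),y(t))]|&\le C^{k+1}(\ep+e^{-ct/\ep})\|g\|_{C^{r_0}},\label{m1}\\
|\E[\mathcal H_t\,g(x(t),y(t))]|&\le C^{k+1}(\ep+\delta(\nu))\|g\|_{C^{r}}.\label{m2}
\end{align}
If $t\le2$ and $X(0)$ has the law of $x(0)$, then
\begin{equation}\label{m3}
\Big|\E[\mathcal H_t\,\phi(x(t))]-\E\Big[\phi(X(t))\prod_jh_j(X(s_j))\Big]\Big|\le C^{k+1}\theta(\nu)\|\phi\|_{C^r}.
\end{equation}
The constant $C$ does not depend on $k$.
\end{lemma}
\begin{proof}
Put $w_s=\big(\prod_{s_j>s}h_j\big)\,e^{(t-s)\cL_0/\ep}g$. The operator $\cL_0$ commutes with multiplication by functions of $x$, so $(\partial_s+\ep^{-1}\cL_0)w_s=0$ between the times $s_j$. The process $\mathcal H_sw_s(x(s),y(s))$ is continuous at these times. It\^o's formula gives
\[
\E[\mathcal H_t\,g]=\nu(w)+\int_0^t\E[\mathcal H_s\,\cL_1w_s]\,ds,\qquad w=\Big(\prod_jh_j\Big)e^{t\cL_0/\ep}g .
\]
By (S1), the integral is at most $C^{k+1}\ep\|g\|_{C^{r_0}}$, and $|\nu(w)|\le C^{k+1}e^{-ct/\ep}\|g\|_{C^{r_0}}$. Since $\Pi w=0$, we also have $|\nu(w)|\le\delta(\nu)\|w\|_{C^{r_1}}$. This proves \eqref{m1}, and \eqref{m2} for some index $r$.

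For \eqref{m3}, let
\[
u_s(x)=\E\Big[\phi(X(t))\prod_{s_j>s}h_j(X(s_j))\,\Big|\,X(s)=x\Big],\qquad \chi_s=\cS\cL_1u_s .
\]
By (S2), $\|u_s\|_{C^i}\le C_i^{k+1}\|\phi\|_{C^i}$ for every $i$. Between the times $s_j$ we have $\partial_su_s=-\tilde\cL u_s$ and $\cL_0\chi_s=(\bar\cL-\cL_1)u_s$. Therefore
\[
(\partial_s+\cL_\ep)(u_s+\ep\chi_s)=\ep g_s,\qquad g_s=(\partial_s+\cL_1)\chi_s-\ep^{-1}(\tilde\cL-\bar\cL)u_s .
\]
Apply It\^o's formula on each of the $k+1$ subintervals, with the factor $\mathcal H_s$, and add. The terms in $u$ telescope to the difference in \eqref{m3}. That difference therefore equals $\ep\int_0^t\E[\mathcal H_sg_s]\,ds$ plus at most $2k+2$ boundary terms of the form $\pm\ep\,\E[\mathcal H_s\chi_s]$, with one-sided values at the endpoints.

Any fixed $C^i$ norm of $g_s$ or $\chi_s$ is at most $C^{k+1}\|\phi\|_{C^r}$, if $r$ is large enough depending only on $i$. For the averaged model this already gives \eqref{m3}. For the corrected model we have $\Pi\chi_s=0$ and $\Pi g_s=\Pi\cL_1\chi_s-\cL^{(1)}u_s=0$. So \eqref{m2} applies to every term and supplies the factor $\ep+\delta(\nu)$. Enlarging $r$ and $C$ completes the proof.
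\end{proof}

Taking $k=0$ and $t=1$ in \eqref{m1} shows that the equilibrium law has $\delta(\nu)=\cO(\ep)$.

We will also use the following observation. Suppose that a random signed measure $\zeta$ on a torus of dimension $N$ satisfies $\|\zeta(g)\|_{L^p}\le\beta\|g\|_{C^j}$ for all deterministic smooth $g$. Then
\begin{equation}\label{four}
\big\|\,\|\zeta\|_{-(j+N+1)}\big\|_{L^p}\le C\beta ,
\end{equation}
because $\|\zeta\|_{-i}\le C\sum_{l\in\mathbb Z^N}(1+|l|)^{-i}|\zeta(e^{\mathrm il\cdot})|$.

\begin{lemma}\label{lloc}
For $t\le2$ we have $\|\pi_t(\phi)-\tilde\pi_t(\phi)\|_{L^p}\le C\theta(\nu)\|\phi\|_{C^r}$. For $1\le t\le2$ we have $\|\delta(\pi_t)\|_{L^p}\le C\ep$. The constants do not depend on $\nu$.
\end{lemma}
\begin{proof}
Let $\mathbb Q$ be the reference measure under which $z$ is a Wiener process independent of the signal. By the Kallianpur--Striebel formula \cite{bc}, $\pi_t(g)=\rho_t(g)/\rho_t(1)$, where
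\[
\rho_t(g)=\E_{\mathbb Q}[g(x(t),y(t))\Lambda_t\mid\cZ_t],\qquad \Lambda_t=\exp\Big(\int_0^th(x)\cdot dz-\frac12\int_0^t|h(x)|^2ds\Big).
\]
The true law has density $\rho_t(1)$ with respect to $\mathbb Q$ on $\cZ_t$. Since $h$ is bounded, Jensen's inequality shows that $\rho_t(1)$ and $1/\rho_t(1)$ have bounded $\mathbb Q$-moments of all orders. Define $\tilde\rho_t$ in the same way from $X$.

Expanding the stochastic exponential gives
\[
\rho_t(g)=\sum_{k\ge0}\sum_{i_1,\dots,i_k}\int_{0<s_1<\dots<s_k<t}\E\Big[g(x(t),y(t))\prod_jh^{i_j}(x(s_j))\Big]dz^{i_1}(s_1)\cdots dz^{i_k}(s_k),
\]
and likewise for $\tilde\rho_t$. If the coefficients of such a series are bounded by $\beta C^{k+1}$, then the It\^o isometry and (S3) bound its $L^p(\mathbb Q)$ norm, for $p\ge2$, by
\begin{equation}\label{chaos}
\beta\sum_{k\ge0}C^{k+1}\frac{(2d(p-1))^{k/2}}{\sqrt{k!}}\le C_p\,\beta .
\end{equation}
Thus \eqref{m3} gives $\|(\rho_t-\tilde\rho_t)(\phi)\|_{L^p(\mathbb Q)}\le C\theta(\nu)\|\phi\|_{C^r}$ for every $p$. The first claim follows from H\"older's inequality and the identity
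\[
\pi_t(\phi)-\tilde\pi_t(\phi)=\frac{(\rho_t-\tilde\rho_t)(\phi)-\tilde\pi_t(\phi)\,(\rho_t-\tilde\rho_t)(1)}{\rho_t(1)} .
\]
In the same way, \eqref{m1} gives $\|\pi_t(g-\Pi g)\|_{L^p}\le C\ep\|g\|_{C^{r_0}}$ for $1\le t\le2$. The second claim follows from \eqref{four}.
\end{proof}

Now let $t\ge1$ and $N=\lfloor t\rfloor$, and put $t_j=j\ell$ with $\ell=t/N\in[1,2]$. Let $\mathcal T_j\zeta$ be the reduced filter at time $t$, started from the law $\zeta$ at time $t_j$. Put $r_2=r+n+1$.

\begin{lemma}\label{lforget}
If $j<N$ and $\zeta,\zeta'$ are $\cZ_{t_j}$-measurable probability laws on $\mathbb T^n$, then
\[
\|\mathcal T_j\zeta(\phi)-\mathcal T_j\zeta'(\phi)\|_{L^p}\le Ce^{-c(N-j)}\|\phi\|_\infty\,\big\|\,\|\zeta-\zeta'\|_{-r_2}\big\|_{L^p}.
\]
\end{lemma}
\begin{proof}
Let $Z_i(x,x')$ be the integral kernel of the unnormalized reduced filter over $[t_i,t_{i+1}]$. It is the transition density of $X$ multiplied by the average of the likelihood $\Lambda$ over the bridge from $x$ to $x'$. It depends only on the increments of $z$ on this interval. Put $\Theta_i=\|Z_i\|_{C^{r_2}}/\inf Z_i\ge1$. We first show that, for every $p$,
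\begin{equation}\label{Theta}
\E[\Theta_i^p\mid\cZ_{t_i}]\le C_p .
\end{equation}

The chaos coefficients of $Z_i$ are the integral kernels of the operators
\[
\tilde P_{\tau_0}h_1\tilde P_{\tau_1}\cdots h_k\tilde P_{\tau_k},\qquad \tau_0+\dots+\tau_k=\ell .
\]
One of the times $\tau_0,\dots,\tau_k$ is at least $1/(k+1)$. By (S2), for any fixed $j_0$ the operator maps $H^{-j_0}$ to $H^{j_0}$ with norm at most $C^{k+1}(k+1)^{j_0}$. Its kernel is therefore bounded by $C^{k+1}$ in any fixed Sobolev space on $\mathbb T^{2n}$. By \eqref{chaos} and Sobolev embedding, $\|Z_i\|_{C^{r_2}}$ has bounded $\mathbb Q$-moments of all orders.

Jensen's inequality and the lower bound in (S2) give $\E_{\mathbb Q}Z_i(x,x')^{-p}\le C_p$ at each point. Consequently $(Z_i+\beta)^{-1}$ has bounded moments in $W^{1,p}(\mathbb T^{2n})$, uniformly in $\beta>0$. Taking $p>2n$ and letting $\beta\to0$, we find that $1/\inf Z_i$ has bounded $\mathbb Q$-moments too. Given $\cZ_{t_i}$, the true law of the increments of $z$ on $[t_i,t_{i+1}]$ has a density with bounded second moment relative to Wiener measure. So \eqref{Theta} follows from the Cauchy--Schwarz inequality.

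Next put $\psi_i=Z_i\cdots Z_{N-1}1$ and $\vartheta_i=(Z_i\cdots Z_{N-1}\phi)/\psi_i$, with $\psi_N=1$ and $\vartheta_N=\phi$. Then
\[
\vartheta_i=\frac{Z_i(\psi_{i+1}\vartheta_{i+1})}{Z_i\psi_{i+1}} .
\]
This is the action on $\vartheta_{i+1}$ of a Markov kernel whose density is at least $\Theta_i^{-1}\psi_{i+1}/\int\psi_{i+1}$. Hence $\osc\vartheta_i\le(1-\Theta_i^{-1})\osc\vartheta_{i+1}$, where $\osc=\sup-\inf$.

The number $\bar\vartheta=\mathcal T_j\zeta'(\phi)$ is an average of $\vartheta_{j+1}$, and
\[
\mathcal T_j\zeta(\phi)-\bar\vartheta=\frac{(\zeta-\zeta')\big(Z_j(\psi_{j+1}(\vartheta_{j+1}-\bar\vartheta))\big)}{\zeta(Z_j\psi_{j+1})}.
\]
It follows that
\[
|\mathcal T_j\zeta(\phi)-\mathcal T_j\zeta'(\phi)|\le2\|\phi\|_\infty\|\zeta-\zeta'\|_{-r_2}\,\Theta_j\prod_{i=j+1}^{N-1}(1-\Theta_i^{-1}).
\]
By \eqref{Theta} and Jensen's inequality,
\[
\E[(1-\Theta_i^{-1})^p\mid\cZ_{t_i}]\le1-\E[\Theta_i^{-1}\mid\cZ_{t_i}]\le1-1/C_1 .
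\]
Conditioning successively on $\cZ_{t_{N-1}},\dots,\cZ_{t_j}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
For $t\le1$ use Lemma~\ref{lloc}. For $t\ge1$, let $\zeta_j$ be the $x$-marginal of $\pi_{t_j}$. Let $\zeta_j'$ be the reduced filter at time $t_j$, started from $\zeta_{j-1}$ at time $t_{j-1}$. Since $\mathcal T_j\zeta_j'=\mathcal T_{j-1}\zeta_{j-1}$,
\[
\pi_t(\phi)-\tilde\pi_t(\phi)=\sum_{j=1}^N\big(\mathcal T_j\zeta_j(\phi)-\mathcal T_j\zeta_j'(\phi)\big).
\]
Given $\cZ_{t_{j-1}}$, the future is a copy of the filtering problem with initial law $\pi_{t_{j-1}}$. Lemma~\ref{lloc} and \eqref{four} thus bound $\|\zeta_j-\zeta_j'\|_{-r_2}$ in $L^p$ by $C\|\theta(\pi_{t_{j-1}})\|_{L^p}$. We apply Lemma~\ref{lforget} to the terms with $j<N$, and Lemma~\ref{lloc} directly to the last term. This gives
\[
\|\pi_t(\phi)-\tilde\pi_t(\phi)\|_{L^p}\le C\|\phi\|_{C^r}\sum_{j=1}^Ne^{-c(N-j)}\|\theta(\pi_{t_{j-1}})\|_{L^p}.
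\]
For the averaged model $\theta=\ep$, which proves (i). For the corrected model the term $j=1$ has $\theta=\ep^2+\ep\delta(\nu)$. For $j\ge2$, the second part of Lemma~\ref{lloc}, applied conditionally on $\cZ_{t_{j-2}}$, gives $\|\theta(\pi_{t_{j-1}})\|_{L^p}\le C\ep^2$. This proves (ii).
\end{proof}

\section{Lower bounds for nonlinear reduced models}\label{appD}

We show that an accurate filter must come from an accurate prior model, and then read off the generator of that model.

\begin{proof}[Proof of Theorem~\ref{t4}]
Suppose that $\cE(\phi)=o(\ep^{2j})$ for all smooth $\phi$, where $j$ is $1$ or $2$. Let $\tilde\cL$ now denote the generator of the given reduced model.

In its own filtration, $z$ has drift $\pi_s(h)$ under the true model and drift $\tilde\pi_s(h)$ under the reduced model. By Girsanov's theorem, the relative entropy of its two laws on $[0,t]$ is $\frac12\int_0^t\E|\pi_s(h)-\tilde\pi_s(h)|^2ds$. The mean of $\pi_t(\phi)$ under the first law is $\E\phi(x(t))$, and the mean of $\tilde\pi_t(\phi)$ under the second is $\E\phi(X(t))$. When $\delta(\nu)=0$, Pinsker's inequality therefore gives
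\[
|\E\phi(x(t))-\E\phi(X(t))|\le\cE(\phi)^{1/2}+\|\phi\|_\infty\Big(t\sum_i\cE(h^i)\Big)^{1/2}.
\]
Fix $\lambda>0$. Let $U\phi(x)=\int_0^\infty e^{-\lambda t}\E\phi(x(t))\,dt$, for the system started from $x(0)=x$ and $y(0)\sim\mu_x$. We have shown that
\begin{equation}\label{res}
\|U\phi-(\lambda-\tilde\cL)^{-1}\phi\|_\infty=o(\ep^j)\qquad\text{for every smooth }\phi .
\end{equation}

For smooth $\psi(x)$ put $\chi_1=\cS\cL_1\psi$ and $\chi_2=\cS(\cL_1-\lambda)\chi_1$. Using $\cL_0\cS=\Pi-I$, we compute
\[
(\lambda-\cL_\ep)(\psi+\ep\chi_1+\ep^2\chi_2)=\phi_\ep+\ep^2g,\qquad g=(I-\Pi)(\lambda-\cL_1)\chi_2,
\]
where
\[
\phi_\ep=\big(\lambda-\bar\cL-\ep\cL^{(1)}-\ep^2(\cL^{(2)}-\lambda\cG)\big)\psi,\qquad \cL^{(2)}=\Pi\cL_1\cS\cL_1\cS\cL_1 .
\]
The functions $\chi_1,\chi_2,g$ all have zero mean under $\mu_x$. Dynkin's formula and \eqref{m2}, with $k=0$ and $\delta(\nu)=0$, give $U\phi_\ep=\psi+\cO(\ep^3)$ uniformly in $x$.

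The function $\phi_\ep$ is a polynomial in $\ep$ with fixed smooth coefficients. So \eqref{res} gives $(\lambda-\tilde\cL)^{-1}\phi_\ep=\psi+\omega$ with $\|\omega\|_\infty=o(\ep^j)$. The coefficients of $\tilde\cL$ are bounded in $C^2$, so two integrations by parts show that $(\lambda-\tilde\cL)\omega=o(\ep^j)$ in the sense of distributions. In that sense, then,
\begin{equation}\label{gen}
\big(\tilde\cL-\bar\cL-\ep\cL^{(1)}-\ep^2(\cL^{(2)}-\lambda\cG)\big)\psi=o(\ep^j).
\end{equation}

If $j=2$, subtracting \eqref{gen} for $\lambda=1$ and $\lambda=2$ gives $\cG\psi=0$. This proves (ii).

If $j=1$, then $\cL^{(1)}\psi=\lim\ep^{-1}(\tilde\cL-\bar\cL)\psi$. Take $\psi=e^{\mathrm il\cdot x}$ with $l\in\mathbb Z^n$. The expression $\psi^{-1}(\tilde\cL-\bar\cL)\psi$ is a polynomial in $l$ of degree at most two, so its third differences in $l$ vanish. The same must hold for the polynomial $\psi^{-1}\cL^{(1)}\psi$. Its part of degree four is $\frac14\Pi(q_lv)$, where $q_l=l^\top ql$ and $v=\cS q_l$. Hence
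\[
0=\Pi(q_lv)=-\Pi(v\cL_0v)=\tfrac12\Pi|\sigma_y^\top\nabla_yv|^2 .
\]
By ellipticity $v$ is constant in $y$, so $q_l-\Pi q_l=-\cL_0v=0$. As $l$ is arbitrary, $q$ does not depend on $y$. This proves (i).
\end{proof}

\end{document}
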